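\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ca}{\mathcal}
\newcommand{\I}{\mathbf{I}}
\newcommand{\src}{\mathfrak{s}}
\newcommand{\tgt}{\mathfrak{t}}
\newcommand{\ot}{\otimes}
\newcommand{\hto}{\nrightarrow}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Gph}{\mathsf{Gph}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Coalg}{\mathsf{Coalg}}
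\newcommand{\PAlg}{\mathsf{PAlg}}
\newcommand{\Mnd}{\mathsf{Mnd}}
\newcommand{\Cmd}{\mathsf{Cmd}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Comod}{\mathsf{Comod}}
\newcommand{\Meas}{\mathrm{Meas}}
\newcommand{\Sym}{\mathbb{S}\mathsf{ym}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Sweedler theory for oplax monoidal double categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a locally presentable oplax monoidal double category has a Sweedler theory. Measurings give a tensored and cotensored enrichment of modules in comodules if and only if the ordinary monoidal category of horizontal arrows is biclosed. The same condition gives enrichments of monads in comonads, of bimodules in bicomodules, and of algebras in coalgebras of any small shape. This removes four hypotheses from the theorems of Aravantinos-Sotiropoulos and Vasilakopoulou: fibrancy, the braiding, invertibility of the interchange, and preservation of internal homs by source and target. As an application, coloured operads and their bimodules are enriched in coloured cooperads and their bicomodules, for both the arithmetic and the Hadamard product. A counterexample shows that accessibility of horizontal composition cannot be weakened to accessibility in each variable separately.
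\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A coalgebra $C$ \emph{measures} an algebra $A$ to an algebra $B$ when it comes with an algebra map from $A$ to the convolution algebra $[C,B]$. Sweedler \cite{Swe} showed that there is a universal such coalgebra $P(A,B)$, and Batchelor \cite{Bat} found the counterpart for modules. The universal objects are the homs of tensored and cotensored enrichments, of algebras in coalgebras and of modules in comodules. This structure was named \emph{Sweedler theory} by Anel and Joyal \cite{AJ}, and it exists in every locally presentable symmetric monoidal closed category \cite{HLV1,HLV2}.

Vasilakopoulou \cite{Vas19} proposed double categories as the setting for a many-object version. The most general results in that setting are due to Aravantinos-Sotiropoulos and Vasilakopoulou \cite[Thms.~3.4.12 and 4.2.4]{AV}, who enrich monads in comonads and left modules in left comodules. Their double category $\D$ is locally presentable, fibrant and braided monoidal. Its categories $\D_0$ of objects and $\D_1$ of arrows are monoidal closed, and source and target preserve the internal homs. As they point out, this excludes coloured operads, since the double category of symmetric sequences is only \emph{oplax} monoidal \cite{GGV24}, and they leave that case open.

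Two other results are close to ours. L\'opez Franco and Vasilakopoulou \cite{LV} enrich monoids in comonoids in a duoidal category; this is the oplax case with one object, and it covers operads with one colour. More recently, Aravantinos-Sotiropoulos, Tsantilas and Vasilakopoulou \cite{ATV} proved that monads and comonads in a fibrant locally presentable double category form locally presentable categories, and left modules and bimodules to future work.

Our main result (Theorem~\ref{thm:main}) is a necessary and sufficient condition. A locally presentable oplax monoidal double category $\D$, not assumed fibrant or braided, has a Sweedler theory for modules \emph{if and only if the monoidal category $\D_1$ is biclosed}. When this holds, for every small shape $\J$ there is a tensored and cotensored enrichment of $\J$-algebras in $\J$-coalgebras, with
\[
\Coalg_\J(C,P(A,B))\;\cong\;\Alg_\J(C\triangleright A,B)\;\cong\;\Alg_\J(A,[C,B]).
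\]
Monads, one-sided modules, bimodules and lax functors out of a small bicategory are all algebras for suitable shapes. All these categories are locally presentable (Theorem~\ref{thm:lp}). If source and target do preserve the internal homs, we compute the carriers of the three operations, and in the fibrant case we obtain enriched fibrations (Theorem~\ref{thm:carriers}). In particular this identifies the source of the universal measuring comodule, which \cite{AV} does not determine. The case of coloured operads follows (Corollary~\ref{cor:operads}).

The method differs from that of \cite{AV}, where everything is built from the convolution structure on the internal hom of $\D_1$. Under our hypotheses there need be no such structure, and we start from the tensor instead. For a coalgebra $C$ and an algebra $A$, the product $C\ot A$ is a \emph{partial} algebra, and we define $C\triangleright A$ to be its completion. The main step (Proposition~\ref{prop:key}) is that measurings extend uniquely along completions. It rests on two factorization systems on $\D_1$, which take the place of companions and conjoints.

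Our notion of local presentability asks that horizontal composition be accessible. For fibrant $\D$ this means that the functors $M\odot-$ and $-\odot M$ are accessible with an index independent of $M$ (Proposition~\ref{prop:compare}). The proofs in \cite{AV} use such a common index, and the examples there have one, but the definition as worded lets the index depend on $M$. Theorem~\ref{thm:counter} shows that under this weaker reading tensors may fail to exist.

\subsubsection*{Outline} Section~\ref{sec:prelim} collects known material. Section~\ref{sec:alg} studies algebras, coalgebras and their partial versions, with no monoidal structure present. Section~\ref{sec:sweedler} proves the enrichment theorems. Section~\ref{sec:examples} treats operads, two further examples and the counterexample.

\section{Preliminaries}\label{sec:prelim}

In this section we fix conventions and state the results that we use from the literature.

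\subsection{Accessibility and enrichment}

We need the following facts from \cite{AR,MP}.
\begin{enumerate}[label=(A\arabic*)]
\item Products, comma categories, pullbacks along isofibrations, inserters, equifiers and inverters of accessible categories and accessible functors are accessible, and so are their projections \cite[Thm.~5.1.6]{MP}.
\item An accessible category is locally presentable if and only if it is complete, if and only if it is cocomplete \cite[Cor.~2.47]{AR}.
\item Let $\ca K$ be locally presentable. A functor $\ca K^\op\to\Set$ is representable if it sends colimits to limits, and a functor $\ca K\to\Set$ is representable if it is continuous and accessible. A functor between locally presentable categories is a left adjoint if and only if it is cocontinuous, and a right adjoint if and only if it is continuous and accessible.
\end{enumerate}
A small limit of accessible functors $\ca K\to\Set$ is accessible. The category $\Fam(\ca K)$ of set-indexed families is locally presentable when $\ca K$ is.

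Let $\ca C$ be a monoidal category. Composition in a $\ca C$-category with hom-objects $P(A,B)$ has the form $P(B,B')\ot P(A,B)\to P(A,B')$. A \emph{tensor} $C\triangleright A$ and a \emph{cotensor} $[C,B]$ are objects with maps $C\to P(A,C\triangleright A)$ and $C\to P([C,B],B)$ that induce, by composition, bijections
\begin{equation}\label{eq:tensors}
\ca C(E,P(C\triangleright A,B))\cong\ca C(E\ot C,P(A,B)),\qquad
\ca C(E,P(A,[C,B]))\cong\ca C(C\ot E,P(A,B)).
\end{equation}
For biclosed $\ca C$ these are the usual notions; see \cite[\S2.3]{LV}.

A \emph{monoidal opfibration} $T\colon\ca C\to\ca C'$ is a strict monoidal functor and an opfibration, such that $\ot$ preserves cocartesian arrows. Following \cite{Vas18}, a fibration $\ca A\to\ca A'$ is \emph{enriched} in $T$ if $\ca A$ and $\ca A'$ are enriched in $\ca C$ and $\ca C'$, and $T$ carries the hom-functor, composition and identities of $\ca A$ to those of $\ca A'$.

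\subsection{Oplax monoidal double categories}

A (pseudo) double category $\D$ has structure functors $\src,\tgt\colon\D_1\to\D_0$, $\mathbf 1\colon\D_0\to\D_1$ and $\odot\colon\D_1\times_{\D_0}\D_1\to\D_1$. The objects of $\D_1$ are the horizontal arrows $M\colon X\hto Y$, and its morphisms are called \emph{cells}. We suppress the constraints of $\odot$. The \emph{boundary} functor is
\[
\partial=\langle\src,\tgt\rangle\colon\D_1\to\D_0\times\D_0 .
\]
Its fibres are the hom-categories $\D(X,Y)$, whose morphisms are the \emph{globular} cells. The opposite $\D^\op$ has categories $\D_0^\op$ and $\D_1^\op$.

We call $\D$ \emph{fibrant} if $\partial$ is a fibration. Then $\partial$ is a bifibration and every vertical arrow $f$ has a companion $\hat f$ and a conjoint $\check f$. Restriction along $(f,g)$ is $\check g\odot-\odot\hat f$, and pushforward is $\hat g\odot-\odot\check f$ \cite[\S4]{Shu}.

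\begin{defi}[{\cite[\S4]{GGV24}}]
An \emph{oplax monoidal} structure on $\D$ consists of oplax double functors $\ot\colon\D\times\D\to\D$ and $1\to\D$, with invertible vertical transformations for associativity and unit that satisfy the pentagon and triangle axioms.
\end{defi}

Thus $(\D_0,\ot,I)$ and $(\D_1,\ot,\I)$ are monoidal categories, $\src$ and $\tgt$ are strict monoidal, and $\I\colon I\hto I$ is a comonad. For every $n\ge0$ there are globular cells
\[
\tau\colon(M_n\odot\dots\odot M_1)\ot(M'_n\odot\dots\odot M'_1)\longrightarrow(M_n\ot M'_n)\odot\dots\odot(M_1\ot M'_1),
\qquad \delta_n\colon\I\to\I^{\odot n},
\]
where an empty composite is a horizontal identity. The axioms amount to the following.
\begin{enumerate}[label=(T\arabic*)]
\item $\tau$ is natural, it is the identity for $n=1$, and it is compatible with concatenation of paths.
\item $\tau(\tau\ot1)=\tau(1\ot\tau)$, up to the associators of $\ot$.
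\item $\tau(\delta_n\ot1)$ and $\tau(1\ot\delta_n)$ are identities, up to the unitors of $\ot$.
\end{enumerate}
The monoidal double categories of \cite{AV} are those in which every $\tau$ and $\delta_n$ is invertible.

\section{Algebras and coalgebras in locally presentable double categories}\label{sec:alg}

This section introduces the structures to be enriched. Its main result is Theorem~\ref{thm:completion}, on the completion of partial algebras and coalgebras.

\subsection{Locally presentable double categories}

\begin{defi}\label{def:lp}
A double category $\D$ is \emph{locally presentable} if
\begin{enumerate}[label=(LP\arabic*)]
\item $\D_0$ and $\D_1$ are locally presentable, and $\partial$ is a continuous and cocontinuous isofibration;
\item the functors $\mathbf 1$ and $\odot$ are accessible.
\end{enumerate}
\end{defi}

A definition of this internal kind is suggested as a possibility in \cite{ATV}. The isofibration condition lets us transport horizontal arrows along vertical isomorphisms, which we do freely. In particular, limits and colimits in $\D_1$ can be chosen to lie over given limits and colimits of the boundaries.

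Call a cell \emph{quasi-globular} if its boundary is invertible. Call a cell \emph{cartesian} if it is right orthogonal to all quasi-globular cells, and \emph{cocartesian} if it is left orthogonal to them. For fibrant $\D$ these are the usual (co)cartesian morphisms for $\partial$. The factorizations below are of the type studied in \cite{CHK}.

\begin{lem}\label{lem:fact}
Suppose that $\D$ satisfies \textup{(LP1)}.
\begin{enumerate}[(i)]
\item Every cell factors as a globular cell followed by a cartesian one, and also as a cocartesian cell followed by a globular one.
\item If $r$ is cartesian and $x,x'$ are parallel cells with $\partial x=\partial x'$ and $rx=rx'$, then $x=x'$. The dual holds for cocartesian cells.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Given a cell $M\to N$, let $\ca F$ be the category of its factorizations $M\to L\to N$ with quasi-globular first leg. It is accessible by (A1). It is closed under colimits in the category of all factorizations, because $\partial$ is cocontinuous. By (A2) it has a terminal object $M\to R\xrightarrow{r}N$, and we may take $M\to R$ to be globular.

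Consider a commutative square from a quasi-globular cell $U\to V$ to $r$. The pushout $R\to R'$ of $U\to V$ along $U\to R$ is quasi-globular, so $R'$ is an object of $\ca F$. Diagonals of the square correspond to morphisms $R'\to R$ in $\ca F$ that restrict to the identity of $R$. Since $R$ is terminal there is exactly one, and so $r$ is cartesian.

The factorizations with quasi-globular second leg form an accessible category closed under limits. It has an initial object by (A2), and the dual argument applies.

(ii) The coequalizer $e$ of $x$ and $x'$ is quasi-globular, and $r$ factors through it. Orthogonality gives a retraction of $e$, so $x=x'$. The dual uses equalizers.
\end{proof}

Factoring the cell from the initial object of $\D_1$ to $M$ gives a globular cell $M^-\to M$ with the following properties.
\begin{enumerate}[label=(N\arabic*)]
\item Cells out of $M^-$ lift uniquely along quasi-globular cells.
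\item Two parallel cells out of $M^-$ with the same boundary are equal.
\end{enumerate}
Dually there is a globular cell $M\to M^+$. For fibrant $\D$, these are the initial and terminal objects of the hom-category containing $M$.

We now compare Definition~\ref{def:lp} with \cite[Def.~3.4.1]{AV}, which requires fibrancy, (LP1), and accessibility of composition with each fixed horizontal arrow.

\begin{prop}\label{prop:compare}
Let $\D$ be fibrant and satisfy \textup{(LP1)}. Then $\mathbf 1$ is accessible. Moreover, $\odot$ is accessible if and only if there is a regular cardinal $\lambda$ such that all the functors $M\odot-$ and $-\odot M$ between hom-categories preserve $\lambda$-filtered colimits.
\end{prop}

\begin{proof}
Connected colimits in a hom-category are colimits in $\D_1$, which gives the ``only if'' part. For the rest we use two observations.

First, cocartesian cells are closed under colimits, and a quasi-globular cocartesian cell is invertible. So pushing a diagram forward along the legs of the colimit of its sources, or of its targets, does not change its colimit.

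Second, restriction $(N;f,g)\mapsto\check g\odot N\odot\hat f$ is a functor from the comma category $(\D_0\times\D_0)\downarrow\partial$ to $\D_1$, right adjoint to $M\mapsto(M;\id,\id)$. By (A3) it preserves $\kappa$-filtered colimits for some $\kappa$.

Let $Y=\colim Y_i$ be a $\kappa$-directed colimit with legs $g_i$ and transition maps $g_{ij}$. Restricting $1_Y$ along $(\id,g_i)$ gives $\colim\check g_i=1_Y$. Since $\check g_i$ is the pushforward of $1_{Y_i}$ along $(g_i,\id)$, the first observation gives $\colim1_{Y_i}=1_Y$. So $\mathbf 1$ is accessible.

Now suppose that $\lambda$ exists, and take $\kappa\geq\lambda$. Let $M_i\colon X_i\hto Y_i$ and $N_i\colon Y_i\hto Z_i$ form a $\kappa$-directed diagram of composable pairs, with colimit $(N,M)$. Pushforward at the two outer ends commutes with composition, so we may assume that $X_i=X$ and $Z_i=Z$ are constant. The two observations give
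\[
M=\colim_i\;\hat g_i\odot M_i\ \text{ in }\D(X,Y),\qquad
N\odot\hat g_i=\colim_{j\geq i}\;N_j\odot\hat g_{ij}\ \text{ in }\D(Y_i,Z).
\]
The arrows $(N_j\odot\hat g_{ij})\odot M_i$ form a diagram indexed by the pairs $i\leq j$, in which the diagonal is cofinal. Hence, compatibly with the canonical cells to $N\odot M$,
\[
\colim_iN_i\odot M_i\;\cong\;\colim_i\colim_{j\geq i}N_j\odot\hat g_{ij}\odot M_i\;\cong\;\colim_iN\odot\hat g_i\odot M_i\;\cong\;N\odot M.\qedhere
\]
\end{proof}

\subsection{Shapes}

\begin{defi}
A \emph{shape} $\J$ is a small directed graph together with a set of \emph{operations} $\theta\colon\alpha\Rightarrow a$ for each path $\alpha=(a_n,\dots,a_1)$, $n\geq0$, and each arrow $a$ with the same endpoints. There are identity operations $(a)\Rightarrow a$, and an associative and unital substitution $\theta(\theta_n,\dots,\theta_1)$. A \emph{sieve} $\J'\subseteq\J$ is a subshape that contains, with each of its arrows $a$, all operations with output $a$ and hence all their inputs.
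\end{defi}

Shapes are the $\mathbf{fc}$-multicategories of \cite{Lei} whose vertical arrows are identities.

A \emph{$\J$-graph} $W$ in $\D$ consists of objects $W_j$, called its \emph{carriers}, and a horizontal arrow $W_a\colon W_i\hto W_j$ for each arrow $a\colon i\to j$ of $\J$. A morphism $g$ consists of vertical arrows $g_j$ and cells $g_a$ with boundary $(g_i,g_j)$. This gives a category $\Gph_\J$. For a path $\alpha$ we write $W_\alpha=W_{a_n}\odot\dots\odot W_{a_1}$, and similarly $g_\alpha$. Restriction to a sieve is denoted by $W|$.

\begin{defi}
A \emph{$\J$-algebra} is a $\J$-graph $A$ with a globular cell $A_\theta\colon A_\alpha\to A_a$ for each $\theta\colon\alpha\Rightarrow a$, such that $A_{\id}=\id$ and $A_{\theta(\theta_n,\dots,\theta_1)}=A_\theta(A_{\theta_n}\odot\dots\odot A_{\theta_1})$. Morphisms are the graph morphisms that commute with these cells. A \emph{$\J$-coalgebra} $C$ is defined dually, with cells $C_\theta\colon C_a\to C_\alpha$. We obtain categories $\Alg_\J=\Alg_\J(\D)$ and $\Coalg_\J=\Coalg_\J(\D)$.
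\end{defi}

\begin{ex}\label{ex:shapes}
In (a)--(c) there is exactly one operation $\alpha\Rightarrow a$ whenever the endpoints agree.
\begin{enumerate}[(a)]
\item One object with one loop gives the categories $\Mnd(\D)$ and $\Cmd(\D)$ of monads and comonads.
\item An arrow $0\to1$ with a loop at $1$ gives the global categories $\Mod(\D)$ and $\Comod(\D)$ of left modules and comodules of \cite{AV}. The loop at $1$ is a sieve.
\item An arrow $0\to1$ with a loop at each end gives bimodules and bicomodules. The two loops form a sieve.
\item A small bicategory is a shape whose operations are the 2-cells out of composites. Its algebras and coalgebras are the lax and oplax functors into $\D$.
\end{enumerate}
In every shape, any set of objects is a sieve.
\end{ex}

The next proof follows Porst's argument for monoids \cite{Por}. For shape (a) and fibrant $\D$, local presentability is proved in \cite{ATV}.

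\begin{thm}\label{thm:lp}
Suppose that $\D$ satisfies \textup{(LP1)}. Then $\Alg_\J\to\Gph_\J$ creates limits and $\Coalg_\J\to\Gph_\J$ creates colimits. If $\D$ is locally presentable, then $\Alg_\J$ and $\Coalg_\J$ are locally presentable and these functors are accessible. Conversely, if every $\Coalg_\J$ is locally presentable, then so is $\D$.
\end{thm}

\begin{proof}
The category $\Gph_\J$ is a pullback of a power of the isofibration $\partial$. It is locally presentable, with pointwise limits and colimits. If $C$ is the colimit graph of coalgebras $C^k$, the cocone $C^k_a\to C^k_\alpha\to C_\alpha$ induces a cell $C_\theta$, which is globular because $\partial$ is cocontinuous. The axioms and the universal property can be checked after precomposing with the colimit legs. Limits of algebras are dual.

Under (LP2), each functor $W\mapsto W_\alpha$ is accessible. We obtain $\Alg_\J$ from $\Gph_\J$ by inserting the cells $A_\theta$, then equifying each $\partial A_\theta$ with the identity, and then equifying the two sides of each axiom. The same goes for $\Coalg_\J$, so (A1) and (A2) apply.

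For the converse, let $\J$ have three objects, arrows $a\colon0\to1$, $b\colon1\to2$, $c\colon0\to2$, and a single non-identity operation $(b,a)\Rightarrow c$. The forgetful functor $\Coalg_\J\to\D_1\times_{\D_0}\D_1$ has a right adjoint, which equips $(N,M)$ with the identity cell of $N\odot M$. This adjoint is accessible by (A3), and its composite with the cocontinuous evaluation at $c$ is $\odot$. A single nullary operation treats $\mathbf 1$ in the same way.
\end{proof}

\subsection{Partial algebras and their completions}

For the rest of this section, $\D$ is locally presentable.

\begin{defi}
A \emph{partial $\J$-algebra} is a $\J$-graph $W$ with a span of globular cells
\[
W_\alpha\xleftarrow{\;e_\theta\;}W^\theta\xrightarrow{\;d_\theta\;}W_a
\]
for each $\theta\colon\alpha\Rightarrow a$, subject to no axioms. A morphism is a graph morphism $g$ together with cells between the apices $W^\theta$ that commute with both legs. This gives a category $\PAlg_\J$. \emph{Partial $\J$-coalgebras} are defined dually, by globular cospans $W_\alpha\xrightarrow{e_\theta}W^\theta\xleftarrow{d_\theta}W_a$.
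\end{defi}

An algebra $B$ is a partial algebra with $e_\theta=\id$ and $d_\theta=B_\theta$. A morphism $W\to B$ is then just a graph morphism $g$ satisfying
\begin{equation}\label{eq:partial}
g_a\,d_\theta=B_\theta\,g_\alpha\,e_\theta\qquad\text{for all }\theta .
\end{equation}
So $\Alg_\J$ is a full subcategory of $\PAlg_\J$. Dually, a morphism from a coalgebra $C$ to a partial coalgebra $W$ is a graph morphism $g$ with $d_\theta g_a=e_\theta g_\alpha C_\theta$.

\begin{thm}\label{thm:completion}
Every partial algebra $W$ has a universal morphism $\eta\colon W\to FW$ to an algebra, and every partial coalgebra $W$ has a universal morphism $u\colon GW\to W$ from a coalgebra. Both may be chosen to be identities on carriers. Both remain universal after restriction to any sieve.
\end{thm}

\begin{proof}
By \eqref{eq:partial}, the set $\PAlg_\J(W,B)$ is an equalizer of two maps $\Gph_\J(W,B)\rightrightarrows\prod_\theta\D_1(W^\theta,B_a)$, natural in the algebra $B$. So it is a continuous accessible functor of $B$, and is representable by (A3). For a partial coalgebra $W$, the morphisms $C\to W$ form an equalizer of two maps $\Gph_\J(C,W)\rightrightarrows\prod_\theta\D_1(C_a,W^\theta)$. This functor of $C$ sends colimits to limits, so it too is representable.

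We prove the other claims for coalgebras. The argument uses only existence, transport, (N1) and (N2), so it also applies to $\D^\op$. Let $\J'$ be a sieve that contains all objects of $\J$.

\emph{Step 1: extension.} Let $V$ be a partial $\J$-coalgebra, and let $c'\colon C'\to V|$ be a morphism from a $\J'$-coalgebra that is the identity on carriers. Extend it to a graph morphism $c\colon C\to V$ by taking $c_a$ to be $V_a^-\to V_a$ for $a\notin\J'$. Every $c_a$ is globular. If $\theta\colon\alpha\Rightarrow a$ has $a\notin\J'$, then (N1) gives a unique cell $C_\theta\colon C_a\to C_\alpha$ with $e_\theta c_\alpha C_\theta=d_\theta c_a$, and this cell is globular. The coalgebra axioms with output in $\J'$ hold because $\J'$ is a sieve, and the others hold by (N2). So $C$ is a $\J$-coalgebra and $c$ is a morphism.

\emph{Step 2: comparison.} Let $u\colon G\to W$ and $u'\colon G'\to W|$ be universal, and \emph{assume} that $u'$ is the identity on carriers. Let $k\colon G|\to G'$ be the morphism with $u'k=u|$. We show that $k$ is invertible.

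Extend $u'$ by Step 1 to $c\colon C\to W$, and let $l\colon C\to G$ satisfy $ul=c$. Then $u'k\,l|=u'$, so $k\,l|=\id$. Next, extend the identity of $G|$ by Step 1 to a coalgebra morphism $p\colon E\to G$. Define $m\colon E\to C$ by $m|=k$ and, for $a\notin\J'$, by letting $m_a$ be the lift of $u_ap_a$ along $c_a$ given by (N1). Since $u$ and $k$ agree on carriers, $m$ is a graph morphism, and $cm=up$. It commutes with the operations of $\J'$ because $k$ does, and with the others by (N2). Now $ulm=up$, so $lm=p$ by universality. Restricting gives $l|\,k=\id$.

\emph{Step 3.} If $\J'$ consists of the objects alone, we can take $u'=\id$. Step 2 then shows that $u$ is invertible on carriers, and by transport we may take it to be the identity there. This holds for every shape, so the assumption in Step 2 can always be met. Finally, adding the missing objects to an arbitrary sieve only multiplies its category of coalgebras by a power of $\D_0$. So the claim holds for all sieves.
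\end{proof}

\begin{rmk}\label{rmk:colim}
Colimits of algebras are completions. Given a diagram of algebras $A^k$, let $W$ be its colimit in $\Gph_\J$ and put $W^\theta=\colim_kA^k_\alpha$. The cocones $A^k_\alpha\to W_\alpha$ and $A^k_\alpha\to A^k_a\to W_a$ induce cells $e_\theta$ and $d_\theta$, which are globular because $\partial$ is cocontinuous. By \eqref{eq:partial}, morphisms from $W$ to an algebra are the same as cocones. Hence $FW=\colim_kA^k$.
\end{rmk}

\section{Sweedler theory}\label{sec:sweedler}

Throughout this section, $\D$ is a locally presentable oplax monoidal double category and $\J$ is a shape.

\subsection{Measurings}

The category $\Gph_\J$ is monoidal pointwise. By (T1)--(T3) this structure lifts to $\Coalg_\J$, with $(C\ot C')_\theta=\tau(C_\theta\ot C'_\theta)$ and with the unit $\I$ equipped with the cells $\delta_n$. For a coalgebra $C$ and a partial algebra $W$, we make the graph $C\ot W$ into a partial algebra by means of the spans
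\[
(C\ot W)_\alpha\xleftarrow{\;\tau(C_\theta\ot e_\theta)\;}C_a\ot W^\theta\xrightarrow{\;1\ot d_\theta\;}C_a\ot W_a .
\]
This is functorial in both variables by (T1). By (T2) and (T3), the constraints of $\D_1$ give isomorphisms of partial algebras $(C'\ot C)\ot W\cong C'\ot(C\ot W)$ and $\I\ot W\cong W$. Thus $\Coalg_\J$ \emph{acts on} $\PAlg_\J$.

\begin{defi}
Let $C$ be a coalgebra, $W$ a partial algebra and $B$ an algebra. A \emph{measuring} is a morphism $C\ot W\to B$, that is, a graph morphism $\phi$ such that
\begin{equation}\label{eq:meas}
\phi_a(1\ot d_\theta)=B_\theta\,\phi_\alpha\,\tau\,(C_\theta\ot e_\theta)\qquad\text{for all }\theta\colon\alpha\Rightarrow a.
\end{equation}
We write $\Meas(C,W;B)$ for the set of measurings.
\end{defi}

For monads, the binary and nullary cases of \eqref{eq:meas} are Sweedler's two equations. In the setting of \cite{AV}, the braiding identifies measurings with morphisms into the convolution monad or module used there.

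For the next two results, assume that each $K\ot-\colon\D_1\to\D_1$ has a right adjoint $H(K,-)$. We assume nothing about the boundary of $H(K,N)$.

\begin{lem}\label{lem:recognition}
Let $C$ be a coalgebra, $B$ an algebra and $R$ a graph. Let $\rho\colon C\ot R\to B$ be a graph morphism whose components have cartesian transposes $r_a\colon R_a\to H(C_a,B_a)$. Suppose that there are globular cells $R_\theta\colon R_\alpha\to R_a$ with
\begin{equation}\label{eq:rho}
\rho_a(1\ot R_\theta)=B_\theta\,\rho_\alpha\,\tau\,(C_\theta\ot1).
\end{equation}
Then $R$ is an algebra. Moreover, for a partial algebra $V$, a graph morphism $g\colon V\to R$ is a morphism of partial algebras if and only if $\rho(1\ot g)$ is a measuring.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:fact}(ii), parallel cells $x,x'$ into $R_a$ with the same boundary are equal as soon as $\rho_a(1\ot x)=\rho_a(1\ot x')$. This gives $R_\id=\id$. Let $\theta_i\colon\alpha_i\Rightarrow a_i$, and put $\theta'=\theta(\theta_n,\dots,\theta_1)\colon\alpha'\Rightarrow a$. By \eqref{eq:rho} and (T1),
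\begin{align*}
\rho_a\Big(1\ot R_\theta\bigodot_iR_{\theta_i}\Big)
&=B_\theta\Big(\bigodot_i\rho_{a_i}(1\ot R_{\theta_i})\Big)\tau(C_\theta\ot1)\\
&=B_\theta\Big(\bigodot_iB_{\theta_i}\rho_{\alpha_i}\tau(C_{\theta_i}\ot1)\Big)\tau(C_\theta\ot1)\\
&=B_{\theta'}\,\rho_{\alpha'}\,\tau(C_{\theta'}\ot1)\;=\;\rho_a(1\ot R_{\theta'}).
\end{align*}
So $R$ is an algebra. The cells $g_ad_\theta$ and $R_\theta g_\alpha e_\theta$ have the same boundary. Applying $\rho_a(1\ot-)$ to them gives the two sides of \eqref{eq:meas} for $\phi=\rho(1\ot g)$, which proves the last claim.
\end{proof}

The following proposition plays the role of the hypothesis in Day's reflection theorem \cite{Day}.

\begin{prop}\label{prop:key}
For every coalgebra $C$, partial algebra $W$ and algebra $B$, precomposition with $1\ot\eta$ is a bijection
\[
\Meas(C,FW;B)\longrightarrow\Meas(C,W;B).
\]
\end{prop}

\begin{proof}
Let $\phi\colon C\ot W\to B$ be a measuring. Factor the transpose of each $\phi_a$ as
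\[
W_a\xrightarrow{\;w_a\;}R_a\xrightarrow{\;r_a\;}H(C_a,B_a),
\]
with $w_a$ globular and $r_a$ cartesian. This defines a graph $R$ with the same carriers as $W$, and a graph morphism $w\colon W\to R$. The transpose $\rho_a$ of $r_a$ satisfies $\rho_a(1\ot w_a)=\phi_a$, so it has the same boundary as $\phi_a$. Hence we have a graph morphism $\rho\colon C\ot R\to B$ with $\rho(1\ot w)=\phi$.

Let $h_\theta\colon R_\alpha\to H(C_a,B_a)$ be the transpose of the right-hand side of \eqref{eq:rho}. Transposing \eqref{eq:meas} gives
\[
r_a\,(w_ad_\theta)=h_\theta\,(w_\alpha e_\theta).
\]
Since $w_\alpha e_\theta$ is globular and $r_a$ is cartesian, there is a cell $R_\theta$ with $r_aR_\theta=h_\theta$ and $R_\theta w_\alpha e_\theta=w_ad_\theta$. The first equation is \eqref{eq:rho}, and the second shows that $R_\theta$ is globular. By Lemma~\ref{lem:recognition}, $R$ is an algebra and $w$ is a morphism. So $w=\bar w\eta$ for a unique algebra morphism $\bar w\colon FW\to R$, and $\rho(1\ot\bar w)$ is a measuring that extends $\phi$.

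Let $\psi$ be any measuring that extends $\phi$. By Theorem~\ref{thm:completion} each $\eta_a$ is globular. Orthogonality therefore gives cells $g_a\colon(FW)_a\to R_a$ with $g_a\eta_a=w_a$ and $\rho_a(1\ot g_a)=\psi_a$. They are globular, so they form a graph morphism $g$ with $g\eta=w$ and $\rho(1\ot g)=\psi$. By Lemma~\ref{lem:recognition}, $g$ is an algebra morphism. Hence $g=\bar w$ and $\psi=\rho(1\ot\bar w)$.
\end{proof}

\subsection{Enrichment of algebras in coalgebras}

We can now prove the main result. The passage from an action to an enrichment is the standard one \cite{JK}.

\begin{thm}[Sweedler theory for all shapes]\label{thm:main}
For a locally presentable oplax monoidal double category $\D$, the following are equivalent.
\begin{enumerate}[(1)]
\item The monoidal category $\D_1$ is biclosed.
\item For every shape $\J$, the monoidal category $\Coalg_\J(\D)$ is biclosed and $\Alg_\J(\D)$ is tensored and cotensored enriched in it, with natural bijections
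\[
\Meas(C,A;B)\cong\Coalg_\J(C,P(A,B))\cong\Alg_\J(C\triangleright A,B)\cong\Alg_\J(A,[C,B]).
\]
\item For all left modules $M,N$ and left comodules $K$, the functors $\Meas(-,M;N)$ on $\Comod(\D)$ and $\Meas(K,-;N)$ on $\Mod(\D)$ are representable.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. The tensor product of $\D_1$ preserves colimits in each variable. So does that of $\D_0$: apply $\mathbf 1$ to a diagram, form the colimit and the tensor product in $\D_1$, and then apply $\src$. The same therefore holds in $\Gph_\J$ and in $\Coalg_\J$, and $\Coalg_\J$ is biclosed by Theorem~\ref{thm:lp} and (A3).

\emph{Homs.} The set $\Meas(C,A;B)$ is an equalizer of two maps
\[
\Gph_\J(C\ot A,B)\rightrightarrows\prod_\theta\D_1(C_a\ot A_\alpha,B_a),
\]
natural in $C$. Both terms send colimits of coalgebras to limits. So there is a universal measuring $\ev\colon P(A,B)\ot A\to B$. Define composition and identities to be the morphisms that classify
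\[
(P(B,B')\ot P(A,B))\ot A\xrightarrow{\;1\ot\ev\;}P(B,B')\ot B\xrightarrow{\;\ev\;}B'
\qquad\text{and}\qquad \I\ot A\cong A .
\]
In each axiom for an enriched category, the two sides classify the same measuring, by the coherence of the action. The underlying category has hom-sets $\Meas(\I,A;B)\cong\Alg_\J(A,B)$.

\emph{Tensors.} Put $C\triangleright A=F(C\ot A)$, which represents $\Meas(C,A;-)$. By Proposition~\ref{prop:key}, composition with the measuring $\eta\colon C\ot A\to C\triangleright A$ gives
\[
\Meas(E,C\triangleright A;B)\cong\Meas(E,C\ot A;B)\cong\Meas(E\ot C,A;B).
\]
This is the first bijection in \eqref{eq:tensors}.

\emph{Cotensors.} Write a colimit of algebras as $\colim_kA^k=FW$, as in Remark~\ref{rmk:colim}. Tensoring with $C$ preserves the colimits that define $W_j$, $W_a$ and $W^\theta$. So graph morphisms $C\ot W\to B$ are compatible families of graph morphisms $C\ot A^k\to B$, and \eqref{eq:meas} holds for such a morphism exactly when it holds for each member of the family. Together with Proposition~\ref{prop:key}, this gives
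\[
\Meas(C,\colim_kA^k;B)\cong\Meas(C,W;B)\cong\lim_k\Meas(C,A^k;B).
\]
By (A3), $\Meas(C,-;B)$ is represented by an algebra $[C,B]$. Composition with its universal measuring gives
\[
\Meas(E,A;[C,B])\cong\Alg_\J(E\triangleright A,[C,B])\cong\Meas(C,E\triangleright A;B)\cong\Meas(C\ot E,A;B),
\]
which is the second bijection in \eqref{eq:tensors}.

$(2)\Rightarrow(3)$ is the case of Example~\ref{ex:shapes}(b).

$(3)\Rightarrow(1)$. A horizontal arrow $M$ is both a module over an identity monad and a comodule over an identity comonad; denote either by $M^\natural$. Write $U$ for the forgetful functors to $\D_1$. By the unit and counit laws, $(-)^\natural$ is a fully faithful left adjoint of $U$ on modules, and a fully faithful right adjoint of $U$ on comodules. For the modules $M^\natural$ and $N^\natural$, equation \eqref{eq:meas} says that $\phi$ is a comodule morphism $K\ot M^\natural\to N^\natural$. Hence, for every comodule $K$,
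\[
\Meas(K,M^\natural;N^\natural)\cong\D_1(UK\ot M,N).
\]
Let $L\in\D_1$, and let $R$ represent $\Meas(L^\natural,-;N^\natural)$. Then $\D_1(M,UR)\cong\D_1(L\ot M,N)$ naturally in $M$. So $L\ot-$ has a right adjoint.

Now let $Q$ represent $\Meas(-,M^\natural;N^\natural)$, with universal cell $\phi\colon UQ\ot M\to N$. The same cell classifies a morphism $r\colon(UQ)^\natural\to Q$. The unit $i\colon Q\to(UQ)^\natural$ has $Ui=\id$, so $ri=\id$ by universality. Hence $Ur=\id$, and then $ir=\id$ because $(-)^\natural$ is fully faithful. Therefore
\[
\D_1(L,UQ)\cong\Comod(\D)(L^\natural,Q)\cong\D_1(L\ot M,N)
\]
naturally in $L$, and $-\ot M$ has a right adjoint.
\end{proof}

\subsection{Carriers and enriched fibrations}

Suppose that $\D_1$ is biclosed, with $K\ot-\dashv H(K,-)$ and $-\ot M\dashv H'(M,-)$. The proof above and (A3) show that $\D_0$ is biclosed as well, and we use the same notation for its internal homs. We call $\D$ \emph{closed} if $\src$ and $\tgt$ preserve $H$ and $H'$. By transport, we may then assume that the boundary of a transposed cell is the transpose of its boundary. For braided monoidal $\D$ this is the notion of \cite[Def.~3.2.9]{AV}.

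\begin{thm}\label{thm:carriers}
Let $\D$ be a locally presentable, oplax monoidal and closed double category, and let $\J'\subseteq\J$ be a sieve.
\begin{enumerate}[(1)]
\item The graph of $[C,B]$ is the pointwise internal hom $H(C,B)$. The other two operations have carriers $(C\triangleright A)_j=C_j\ot A_j$ and $P(A,B)_j=H'(A_j,B_j)$.
\item Restriction to $\J'$ preserves $\triangleright$, $[-,-]$ and $P$, with their universal measurings.
\item If $\D$ is fibrant, then $\Alg_\J\to\Alg_{\J'}$ is a fibration enriched in the monoidal opfibration $\Coalg_\J\to\Coalg_{\J'}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) and (2). The pointwise formulas for $H$ and $H'$ give the internal homs of $\Gph_\J$. Take $R=H(C,B)$ and $\rho=\ev$, so that each $r_a$ is an identity. Define $R_\theta$ by transposing \eqref{eq:rho}; it is globular because $\D$ is closed. By Lemma~\ref{lem:recognition}, $R$ is an algebra that represents $\Meas(C,-;B)$. This description commutes with restriction.

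The claims for $C\triangleright A=F(C\ot A)$ follow from Theorem~\ref{thm:completion}.

For $P$, we make the graph $W=H'(A,B)$ into a partial coalgebra. Put $W^\theta=H'(A_\alpha,B_a)$ and $d_\theta=H'(A_\theta,1)$, and let $e_\theta$ be the transpose of $B_\theta\,\ev_\alpha\,\tau\colon W_\alpha\ot A_\alpha\to B_a$. Both cells are globular because $\D$ is closed. Let $g\colon C\to W$ be a graph morphism with transpose $\phi$. The transposes of $d_\theta g_a$ and $e_\theta g_\alpha C_\theta$ are the two sides of \eqref{eq:meas}. Hence $P(A,B)=GW$, and Theorem~\ref{thm:completion} applies again.

(3) Let $B$ be a $\J$-algebra and $f'\colon A'\to B|$ a morphism of $\J'$-algebras. Extend $f'$ to a graph morphism $f\colon A\to B$ by taking identities at the objects outside $\J'$, and cartesian lifts at the arrows outside $\J'$. For $\theta$ with output $a\notin\J'$, let $A_\theta$ be the unique globular cell with $f_aA_\theta=B_\theta f_\alpha$. The algebra axioms and the cartesian property of $f$ follow from the cartesian property of the cells $f_a$. So $\Alg_\J\to\Alg_{\J'}$ is a fibration.

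Dually, $\Coalg_\J\to\Coalg_{\J'}$ is an opfibration. A morphism is cocartesian exactly when its components are invertible at the objects outside $\J'$ and cocartesian at the arrows outside $\J'$. Since $\D$ is closed, $H(K,-)$ and $H'(M,-)$ preserve quasi-globular cells, so their left adjoints preserve cocartesian cells. Restriction is also strict monoidal, and thus the opfibration is monoidal.

Finally, by (2) and transport we can choose $P(A,B)$ and its universal measuring to restrict exactly to those of $A|$ and $B|$. The hom-functor, composition and identities were defined by the universal property, so they too are preserved by restriction.
\end{proof}

\begin{rmk}
Take the sieves given by the object in Example~\ref{ex:shapes}(a) and by the loop in Example~\ref{ex:shapes}(b). With Proposition~\ref{prop:compare}, Theorems~\ref{thm:main} and~\ref{thm:carriers} then give both main theorems of \cite{AV}, read with a common index of accessibility. They also show that for an $A$-module $M\colon U\hto X$ and a $B$-module $N\colon T\hto Y$, the universal measuring comodule is a $P(A,B)$-comodule $H'(U,T)\hto H'(X,Y)$. Similarly, for an $(A,A')$-bimodule and a $(B,B')$-bimodule it is a $(P(A,B),P(A',B'))$-bicomodule.
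\end{rmk}

\section{Examples and a counterexample}\label{sec:examples}

\subsection{Coloured operads}

Let $\V$ be a locally presentable symmetric monoidal closed category. The double category $\Sym_\V$ has sets as objects and functions as vertical arrows. A horizontal arrow $M\colon X\hto Y$ is a \emph{coloured symmetric sequence}: a family of objects $M(\vec y;x)$, functorial in permutations of the list $\vec y$. Cells over $(f,g)$ are equivariant families $M(\vec y;x)\to N(g\vec y;fx)$, and composition is substitution \cite{GGV24}. Monads are coloured operads, and we call comonads \emph{coloured cooperads}. Let $\Sym^+_\V$ consist of the sequences that vanish on the empty list.

\begin{lem}\label{lem:sym}
The double categories $\Sym_\V$ and $\Sym^+_\V$ are fibrant and locally presentable.
\end{lem}

\begin{proof}
The fibres of $\partial$ are categories of $\V$-valued functors, and reindexing is precomposition, which has both adjoints. So $\partial$ is a bifibration, $\D_1$ is complete and cocomplete, and $\partial$ preserves limits and colimits.

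For accessibility we adapt the argument for matrices in \cite[Prop.~3.4.8]{AV}. A sequence $X\hto Y$ amounts to a $\Sigma_n$-object of $\Fam(\V)$ over the $\Sigma_n$-set $Y^n\times X$, for each $n\ge0$ (respectively $n\geq1$). So $\D_1$ is the pullback of the isofibration $\prod_n\Fam(\V)^{\Sigma_n}\to\prod_n\Set^{\Sigma_n}$ along a finitary functor out of $\Set\times\Set$, and (A1) applies.

Substitution is built from colimits and finite tensor products, so it preserves filtered colimits in each variable. Proposition~\ref{prop:compare} completes the proof.
\end{proof}

\emph{The arithmetic product.} Suppose that $\V$ is cartesian closed. Gambino, Garner and Vasilakopoulou \cite[\S10]{GGV24} show that $\Sym_\V$ is oplax monoidal under the arithmetic product $\boxtimes$, which is the cartesian product on objects. A cell $K\boxtimes M\to N$ over $(f,g)$ is a natural family
\[
K(\vec w;v)\times M(\vec y;x)\longrightarrow N\big((g(w_i,y_j))_{i,j};f(v,x)\big),
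\]
with the pairs $(i,j)$ in lexicographic order. For $M\colon X\hto Y$ and $N\colon X'\hto Y'$, the internal hom $H'(M,N)\colon X'^X\hto Y'^Y$ is therefore
\[
H'(M,N)(\vec g;f)=\int_{\vec y,\,x}\big[M(\vec y;x),\,N((g_iy_j)_{i,j};fx)\big],
\]
and similarly for $H$. So $\Sym_\V$ is closed; compare \cite[Lem.~6.2.1]{GGV25}.

\emph{The Hadamard product.} Suppose instead that $\V$ has finite biproducts, as modules and chain complexes do. Regard an arrow $M\colon X\hto Y$ of $\Sym_\V^+$ as a family $M(c;x)$, where $c\colon S\to Y$ colours a nonempty finite set, functorial in bijections. Then
\[
(N\odot M)(c;x)=\bigoplus_{\pi}\ \bigoplus_{d\colon\pi\to Y}M(d;x)\ot\bigotimes_{b\in\pi}N(c|_b;d(b)),
\]
where $\pi$ runs over the partitions of $S$. The Hadamard product is
\[
(M\ot M')\big((c,c');(x,x')\big)=M(c;x)\ot M'(c';x'),
\]
and its unit $\I\colon1\hto1$ is constant at the unit of $\V$. The following interchange is the coloured form of one in \cite{AM,LV}.

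For $n\geq1$, an $n$-fold composite at $S$ is a sum indexed by chains of $n-1$ nested partitions of $S$ with coloured blocks. The product of two such composites is a sum indexed by pairs of chains. Let $\tau$ be zero on the summands where the two underlying chains of partitions differ, and a reordering of tensor factors on the rest. Let $\delta_n$ be the diagonal into the finite biproduct indexed by the chains. For $n=0$, let $\tau$ be the evident isomorphism, and let $\delta_0$ be the identity on singletons and zero elsewhere.

These cells make $\I$ a comonad, since every iterated comultiplication is the diagonal. The cell $\tau$ is natural because cells do not change the partitions. It respects concatenation because two chains agree exactly when they agree level by level. Both sides of (T2) project onto the triples of equal chains. In (T3), exactly one component of the diagonal survives $\tau$. So $\Sym^+_\V$ is oplax monoidal. It is closed, with
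\[
H(K,N)(\gamma;f)=\prod_{c\colon S\to Y,\ x\in X}\big[K(c;x),N(\gamma\cdot c;fx)\big],\qquad(\gamma\cdot c)(s)=\gamma(s)(c(s)),
\]
for $K\colon X\hto Y$, $N\colon X'\hto Y'$, $f\in X'^X$ and $\gamma\colon S\to Y'^Y$, and similarly for $H'$. Lemma~\ref{lem:sym} and Theorems~\ref{thm:main} and~\ref{thm:carriers} now give the following.

\begin{cor}[Sweedler theory for coloured operads]\label{cor:operads}
Let $\V$ be a locally presentable symmetric monoidal closed category. Consider either $\Sym_\V$ with the arithmetic product, for cartesian $\V$, or $\Sym_\V^+$ with the Hadamard product, for $\V$ with finite biproducts.
\begin{enumerate}[(1)]
\item Coloured operads are tensored and cotensored enriched in coloured cooperads. The colours of $P(A,B)$ are the functions from the colours of $A$ to those of $B$.
\item Left modules, right modules and bimodules over coloured operads are tensored and cotensored enriched in the corresponding categories of comodules.
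\item The forgetful functors from modules to operads, from bimodules to pairs of operads, and from operads to sets are enriched fibrations.
\end{enumerate}
\end{cor}

In the Hadamard case, the cotensor $[C,B]$ is the coloured convolution operad. For operads with one colour, the enrichments in (1) are those of \cite{LV}.

\subsection{Matrices and bundles}

\begin{ex}
Let $\V$ be locally presentable, braided and monoidal closed. The double category of $\V$-matrices is monoidal and closed, but need not be braided \cite[\S3.2]{AV}. It is locally presentable by \cite[Prop.~3.4.8]{AV} and Proposition~\ref{prop:compare}. So the enrichments of $\V$-categories and $\V$-modules in \cite{AV} need no symmetry, and they extend to $\V$-profunctors.
\end{ex}

\begin{ex}
Let $\V$ be locally presentable and symmetric monoidal closed. Define $\D$ by $\D_0=\Set$ and $\D_1=\Fam(\V)\times_\Set\Set^{\to}$, so that a horizontal arrow $X\hto Y$ is a function $f\colon X\to Y$ with a family $(M_x)_{x\in X}$. Put $(g,N)\odot(f,M)=(gf,(N_{fx}\ot M_x)_x)$. Monads are families of monoids, and modules are families of modules over them.

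Limits, colimits and the tensor product of $\D_1$ are formed in $\Fam(\V)$ and $\Set^\to$ separately. Hence $\D$ is locally presentable and monoidal, $\D_1$ is biclosed, and Theorem~\ref{thm:main} applies. But $\D$ is not fibrant, since there is no horizontal arrow $1\hto\emptyset$. Nor is it closed: the source of $H((f,M),(f',M'))$ is the set of commutative squares from $f$ to $f'$.
\end{ex}

\subsection{Separate accessibility is not enough}

Algebras for a non-accessible functor can lack colimits; compare \cite{Ada}. We reproduce this phenomenon for monads in a double category.

\begin{thm}\label{thm:counter}
There is a fibrant, symmetric monoidal and closed double category $\D$ satisfying \textup{(LP1)}, in which every $M\odot-$ and $-\odot M$ is accessible, and which has a monad $A$ such that $A+A$ does not exist in $\Mnd(\D)$. Consequently no enrichment of $\Mnd(\D)$ in $\Cmd(\D)$ is tensored.
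\end{thm}

\begin{proof}
\emph{Step 1: a bifunctor.} For sets $U$ and $V$, let
\[
\Gamma(U,V)=\{*\}\sqcup\{(S,T):S\subseteq U,\ T\subseteq V,\ |S|=|T|\}.
\]
Let $\Gamma(f,g)$ fix $*$, and send $(S,T)$ to $(fS,gT)$ if $f|_S$ and $g|_T$ are injective and to $*$ otherwise. This is a functor. Both $\Gamma(U,-)$ and $\Gamma(-,U)$ preserve $\kappa$-filtered colimits for regular $\kappa>|U|$, because they only involve subsets of size at most $|U|$.

Call a set $Y$ with a map $m\colon\Gamma(Y,Y)\to Y$ a \emph{$\Gamma$-algebra}. Let $Y=\{0,1\}$ with $m=0$. For an ordinal $\nu\geq3$, let $Y_\nu$ be the set $\nu$ with $m(\beta,\beta)=\beta$ for all ordinals $3\leq\beta<\nu$, and $m=0$ elsewhere. The subsets $\{0,1\}$ and $\{0,2\}$ give two homomorphisms $Y\rightrightarrows Y_\nu$.

Suppose that the image of a homomorphism $h\colon Z\to Y_\nu$ contains all ordinals below some $\beta$ with $3\leq\beta<\nu$. Choose $S\subseteq Z$ mapping bijectively onto $\beta$. Then $h(m(S,S))=\beta$. By induction, $h$ is surjective once its image contains $0$, $1$ and $2$. So
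\begin{equation}\label{eq:noweak}
\text{there is no pair }Y\rightrightarrows Z\text{ through which all the pairs }Y\rightrightarrows Y_\nu\text{ factor.}
\end{equation}

\emph{Step 2: a monoidal category.} An object of $\ca A$ is a poset $A$ with a set $A(p,q)$ for all $p,q\in A$. A morphism is a monotone map $f$ with functions $A(p,q)\to B(fp,fq)$. These are the models of a finite limit theory, so $\ca A$ is locally finitely presentable. Let $A\star B$ be the ordinal sum of the posets, with $A$ below $B$. It carries the given sets on $A$ and on $B$, together with
\[
(A\star B)(p,q)=\Gamma(A(p,p),B(q,q)),\qquad(A\star B)(q,p)=\emptyset\qquad(p\in A,\ q\in B).
\]
The diagonal sets are unchanged, so $\star$ is a monoidal structure whose unit is the empty object. By Step 1 it is accessible in each variable separately.

The unit laws force the multiplication of a monoid $A$ to be the identity on both copies of $A$. Monotonicity then gives $p\leq q$ for all $p,q$, so $A$ has at most one point. On one point, the remaining data is a $\Gamma$-algebra structure, and associativity is automatic. So the nonempty monoids in $\ca A$ form the category of $\Gamma$-algebras.

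\emph{Step 3: a pointed monoidal category.} Let $\ca W$ be the category of families $(A_i)_{i\in S}$ of objects of $\ca A$. A morphism is a \emph{partial} function $f$ on indices, with maps $A_i\to B_{fi}$ wherever $f$ is defined. This is equivalent to the full subcategory of $1/\Fam(\ca A)$ on the families whose marked member is terminal. That subcategory is closed under limits and filtered colimits, so $\ca W$ is locally finitely presentable.

The empty family is a zero object, and disjoint unions are coproducts. The product $(A_i)\odot(B_k)=(A_i\star B_k)_{(i,k)}$ is a monoidal structure that preserves coproducts in each variable. It is accessible in each variable, because a filtered colimit of families is formed by taking the colimit of the index sets and then the colimits of the members. The category $\Set_*$ of pointed sets, with the smash product, acts on $\ca W$ by copowers. This action has a right adjoint in each variable and commutes with $\odot$.

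\emph{Step 4: the double category.} Let $\D_0$ be the chain $0<\frac12<1$ with $x\ot y=\max(0,x+y-1)$. It is closed, with $H(x,y)=\min(1,1-x+y)$. Put
\[
\D(1,1)=\Set_*,\qquad\D(\tfrac12,\tfrac12)=\ca W,
\]
and let every other hom-category be terminal. Between two horizontal arrows over a non-identity morphism of $\D_0\times\D_0$ there is exactly one cell. Define $\odot$ by the monoidal structures of the two displayed categories, and as the zero object in all other cases. Define $\ot$ by the smash product on $\Set_*\times\Set_*$, by the action on $\Set_*\times\ca W$ and $\ca W\times\Set_*$, and as the zero object in all other cases.

If two cells are not both globular, their composite or tensor product is either non-globular or has a zero object at one end. It is therefore uniquely determined, and functoriality and naturality are automatic in these cases. The two sides of the interchange are zero unless one composable pair lies in $\Set_*$ and the other lies in $\Set_*$ or in $\ca W$. In that case they are canonically isomorphic by Step 3. So $\D$ is a symmetric monoidal double category.

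For $M\colon a\hto b$ and $N\colon c\hto d$, define $H(M,N)\colon H(a,c)\hto H(b,d)$ as follows. When $(M,N)$ lies in $\Set_*\times\Set_*$, $\Set_*\times\ca W$ or $\ca W\times\ca W$, use the right adjoint of the smash product or of the action. Otherwise use the zero object. We have $H(1,1)=1$, $H(1,\frac12)=\frac12$ and $H(\frac12,\frac12)=1$. So in those three cases, with $K$ in the hom-category of $H(M,N)$, the adjunction gives $\D_1(M\ot K,N)\cong\D_1(K,H(M,N))$. In every other case both sets are singletons or both are empty, according to the adjunction in $\D_0$. Thus $\D$ is closed.

The functor $\partial$ is a bifibration whose non-identity reindexing functors are zero. Hence $\D_1$ is complete and cocomplete, and $\partial$ preserves limits and colimits. Since $\D_0$ is finite, every filtered diagram in $\D_1$ is eventually contained in one hom-category. It follows that $\D_1$ is locally finitely presentable. It also follows that each $M\odot-$ and $-\odot M$ is accessible, both on hom-categories and on the categories with only one end fixed that are used in \cite[Def.~3.4.1]{AV}.

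\emph{Step 5: the missing coproduct.} Regard the $\Gamma$-algebras $Y$ and $Y_\nu$ as singleton families, hence as monads $A$ and $A_\nu$ with carrier $\frac12$. Suppose that $A+A$ exists. It has morphisms from and to $A$, so its carrier is $\frac12$ and it is a monoid $(Z_i)$ in $\ca W$. Its unit is defined, because it maps to the unit of $A$; say it lands at the index $i$. By the unit law, $Z_i$ is a monoid in $\ca A$. Morphisms of monoids preserve units, so both coprojections land in $Z_i$, and every morphism $A+A\to A_\nu$ is defined at $i$. Hence every pair $Y\rightrightarrows Y_\nu$ factors through one pair $Y\rightrightarrows Z_i$, which contradicts \eqref{eq:noweak}.

Finally, $\I+\I$ exists in $\Cmd(\D)$ by Theorem~\ref{thm:lp}. In any enrichment, a tensor $(\I+\I)\triangleright A$ would be a coproduct $A+A$.
\end{proof}

\end{document}
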